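\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{prop}{Proposition}

\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\scr}{scr}
\DeclareMathOperator{\sign}{sign}

\title{$C^1$ perturbations of a critical manifold:\\ the optimal number of critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ortega and Ure\~na proved that a nondegenerate critical manifold $M$ in a Hilbert space leaves at least $1+\cl(M)$ critical points after a $C^1$-small perturbation with compact gradient, where $\cl(M)$ is the $\mathbb Z_2$-cuplength. We raise this bound to the stable critical number of $M$, and show that the new bound is attained for every strongly indefinite functional. We also replace compactness by a sharp condition on a measure of noncompactness. The Palais-Smale condition alone is not enough: in the strongly indefinite case, arbitrarily $C^1$-small perturbations can keep the gradient bounded away from zero.
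\end{abstract}

\section{Introduction}

Consider a separable real Hilbert space $X$, an open set $\Omega\subset X$ and a functional $\Phi_*\in C^2(\Omega)$. Suppose that $M\subset\Omega$ is a compact, connected $C^1$ submanifold without boundary such that
\begin{equation*}
\nabla\Phi_*(m)=0\qquad\text{for all }m\in M.\tag*{{\bf [C]}}
\end{equation*}
Write $A_m:=\hess\Phi_*(m)$. We call $M$ {\em nondegenerate} when
\begin{equation*}
A_m\text{ is Fredholm and }\ker A_m=T_mM\qquad\text{for all }m\in M.\tag*{{\bf [ND]}}
\end{equation*}
How many critical points must a functional $\Phi$ have if it is close to $\Phi_*$?

\medbreak

For $C^2$-small perturbations, the Lyapunov-Schmidt method reduces the question to a function on $M$; see Reeken \cite{ree} and Ambrosetti, Coti Zelati and Ekeland \cite{ACE}. This reduction is not available for $C^1$-small perturbations. These were studied by Weinstein \cite{wei} in finite dimensions, and by Chang \cite[Theorem 6.4, p.~135]{cha} for Palais-Smale functionals when $A_m$ has finite index. Some compactness is necessary, because an example of Reeken \cite[Example 4.2]{ree} shows that all critical points may otherwise disappear.

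\medbreak

The closest predecessor of this work is the paper \cite{OU} by Ortega and Ure\~na, which allows infinite index and coindex. They assume that $\nabla\Phi_*$ and $\nabla\Phi$ are compact perturbations of one selfadjoint Fredholm operator. Using Szulkin's relative category \cite{szu}, they find $1+\cl(M)$ critical points, where $\cl(M)$ is the $\mathbb Z_2$-cuplength. This leaves two questions: what is the best bound, and how much compactness does it require?

\medbreak

We show that the best bound is the {\em stable critical number} of $M$. This is the least number of critical points of a function on $M\times\mathbb R^N$ which is quadratic at infinity, an invariant familiar from the theory of Lagrangian intersections \cite{EG,MV}. The obstacle, pointed out in \cite[Section 5]{OU}, is that distinct critical points of Galerkin approximations may merge in the limit. It is usually avoided by passing to the limit in a relative category \cite{szu,FLRW,OU}. We instead modify a single Galerkin approximation, after adding new variables, until it has no more critical points than $\Phi$.

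\medbreak

As for compactness, it is enough that $\nabla(\Phi-\Phi_*)$ multiply the Hausdorff measure of noncompactness by a factor smaller than the distance from $0$ to the essential spectra of the operators $A_m$. This threshold is sharp. We also show that, when index and coindex are infinite, the Palais-Smale condition does not guarantee even one critical point. In particular, the finite index assumption cannot simply be deleted from Chang's theorem.

\medbreak

The results are stated in Section \ref{sec2}, together with the example showing that the threshold is sharp. The lower bound is proved in sections \ref{sec3}-\ref{sec5} and its optimality in Section \ref{sec6}. Section \ref{sec7} deals with the Palais-Smale condition. Three auxiliary facts of a more standard nature, propositions \ref{pcup}-\ref{pT}, are proved in the Appendix (Section \ref{App}).

\section{The main results}\label{sec2}

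Conditions {\bf [C]}-{\bf [ND]} are assumed throughout, and `smooth' means $C^\infty$. We give $M$ a smooth structure compatible with its $C^1$ structure (by Whitney's theorem it exists and is unique up to diffeomorphism) and a smooth Riemannian metric. Our model space is $H:=\ell^2\times\ell^2$, with
$$J(v^-,v^+):=(-v^-,v^+),\qquad Q(v):=\tfrac12\langle Jv,v\rangle=\tfrac12\big(\|v^+\|^2-\|v^-\|^2\big).$$
We write $\Pi_n$ for the orthogonal projection onto $H_n:=\mathbb R^n\times\mathbb R^n\subset H$, and $B_r$ for the open ball of radius $r$ about the origin.

\begin{definition}
A smooth function $f:M\times H_n\to\mathbb R$ is quadratic at infinity if $f(m,v)=Q(v)$ outside a compact set. The stable critical number $\scr(M)$ is the least number of critical points of such a function, over all $n\geq1$.
\end{definition}

Allowing quadratic forms of other signatures gives the same number, as one sees by adding squares of new variables and applying Lemma \ref{lcut} below. Moyaux and Vandembroucq \cite{MV} showed that $\scr(M)\geq1+{\rm Qcat}(M)$, where Qcat is a fiberwise stable version of the Lusternik-Schnirelmann category. For the comparison with \cite{OU} the following standard estimate suffices.

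\begin{prop}\label{pcup}
If $M$ has $\ell$ cohomology classes of positive degree, with arbitrary local coefficients, whose cup product is nonzero, then $\scr(M)\geq\ell+1$. In particular, $\scr(M)\geq1+\cl(M)$.
\end{prop}

For $S\subset X$, let $\chi(S)$ be the infimum of the numbers $\rho$ such that finitely many balls of $X$ of radius $\rho$ cover $S$. Set
$$\gamma:=\inf_{m\in M}\dist\big(0,\sigma_{ess}(A_m)\big).$$
This number is positive by {\bf [ND]} and the compactness of $M$; it is $+\infty$ if $\dim X<\infty$.

\begin{theorem}\label{th1}
For every $0\leq k<\gamma$ there is $\epsilon>0$ with the following property. Let $P\in C^1(\Omega)$ satisfy
\begin{equation}\label{small}
\|\nabla P(x)\|<\epsilon\qquad\text{for all }x\in\Omega,
\end{equation}
and, for every closed bounded subset $S$ of $X$ contained in $\Omega$,
\begin{equation}\label{cond}
\chi\big(\nabla P(S)\big)\leq k\,\chi(S).
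\end{equation}
Then $\Phi:=\Phi_*+P$ has at least $\scr(M)$ critical points in $\Omega$. If it has only finitely many, then it has at least $\scr(M)$ distinct critical values.
\end{theorem}

Condition \eqref{cond} with $k=0$ says that $\nabla P$ is compact. Hence Theorem \ref{th1} and Proposition \ref{pcup} contain \cite[Theorem 2.1]{OU}. More generally, \eqref{cond} holds if $\nabla P$ is the sum of a compact map and a $k$-Lipschitz map, since the latter extends to $X$ by Kirszbraun's theorem. No special form is required of $\Phi_*$.

\medbreak

The gain over the cuplength can be arbitrarily large. Let $d=\dim M$ and suppose that $\cat(M)=d+1$, with the convention that a point has category $1$. By the Berstein-\v Svarc theorem (see \cite{DR}), some class of degree one with local coefficients has nonzero $d$-th power. Thus $\Phi$ has at least $d+1$ critical points. This applies to all spherical space forms $\mathbb S^d/\Gamma$ with $\Gamma\neq\{1\}$. If $\Gamma$ has odd order, the bound in \cite{OU} is $2$.

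\medbreak

We say that $\Phi_*$ is {\em strongly indefinite} if the positive and negative spectral subspaces of the operators $A_m$ are infinite-dimensional. For each such functional, Theorem \ref{th1} gives the exact answer.

\begin{theorem}\label{th2}
Let $\Phi_*$ be strongly indefinite. Then $M$ has an open neighborhood $\Omega_0\subset\Omega$ with the following property. For every $\epsilon>0$ there is $P\in C^1(\Omega_0)$ such that $\|\nabla P\|<\epsilon$, the set $\nabla P(\Omega_0)$ is relatively compact, and $\Phi_*+P$ has exactly $\scr(M)$ critical points in $\Omega_0$.
\end{theorem}

Every closed connected manifold occurs here, even within the class considered in \cite{OU}: embed $M$ smoothly in $\mathbb R^N$ and take $\Phi_*(p,v)=\frac12\dist(p,M)^2+Q(v)$ near $M\times\{0\}$. So $\scr(M)$ is the best bound depending only on $M$. For an individual $\Phi_*$ of finite index or coindex we prove the lower bound, but do not claim that it is attained.

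\medbreak

The third theorem shows that \eqref{cond} cannot be replaced by the Palais-Smale condition.

\begin{theorem}\label{th3}
Let $\Phi_*$ be strongly indefinite. Then $M$ has an open neighborhood $\Omega_0\subset\Omega$ with the following property. For every $\epsilon>0$ there is $P\in C^1(\Omega_0)$, vanishing outside the $\epsilon$-neighborhood of $M$, such that $|P|+\|\nabla P\|<\epsilon$ and
$$\inf_{\Omega_0}\|\nabla(\Phi_*+P)\|>0.$$
\end{theorem}

Finally, Theorem \ref{th1} is false for $k=\gamma$.

\begin{example}{\rm
Let $X=L^2(\mathbb R)\times\mathbb R$, $\Phi_*(x,s)=\frac12(\|x\|^2-s^2)$ and $M=\{0\}$, so that $\gamma=1$. Fix $\varphi\in C_c^\infty(-1,0)$ with $\|\varphi\|=1$, and $\delta>0$ with $4\delta\|\varphi-\varphi'\|<1$. Put $d(t):=\delta\min(1,e^t)$ and
$$\begin{array}{llll}
a_s:=d+s,&\xi_s:=\varphi(\cdot-\log s),&\zeta_s:=(\varphi-\varphi')(\cdot-\log s)&\text{if }s>0,\\[1mm]
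a_s:=d\,e^{s/d},&\xi_s:=0,&\zeta_s:=0&\text{if }s\leq0.
\end{array}$$
For $\|y\|\leq1$ define
$$q(y,s):=\frac s2+\int a_sy^2-2s\langle y,\xi_s\rangle,\quad\text{so that}\quad\partial_sq=\frac12+\int(\partial_sa_s)y^2-2\langle y,\zeta_s\rangle.$$
The function $q$ is strictly convex in $y$. Its derivative $\partial_sq$ is bounded and jointly continuous, because $0<\partial_sa_s\leq1$ and $s\mapsto\zeta_s$ is bounded and weakly continuous. Consider the Moreau envelope
$$\Phi(x,s):=-\frac{s^2}2+\min_{\|y\|\leq1}\Big[\frac12\|x-y\|^2+q(y,s)\Big].$$
The minimizer $y(x,s)$ is $1$-Lipschitz in $x$, as is every proximal map, and strong convexity gives $\|y(x,s)-y(x,s')\|^2\leq C|s-s'|$. Consequently $P:=\Phi-\Phi_*$ is of class $C^1$, with bounded gradient
$$\nabla P(x,s)=\big(-y(x,s),\,\partial_sq(y(x,s),s)\big).$$
If $S$ is covered by finitely many balls of radius $\rho$ with centers $(x_i,s_i)$, then $y(S)$ lies within distance $\rho$ of the compact set $\bigcup_iy(\{x_i\}\times I)$, for some compact interval $I$. Hence \eqref{cond} holds with $k=1$.

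Suppose that $\nabla_x\Phi(x,s)=0$. Then $x=y(x,s)$, so $x$ minimizes $q(\cdot,s)$. If $s\leq0$, this gives $x=0$ and $\partial_s\Phi=\frac12-s>0$. If $s>0$, it gives $x=s\xi_s/(s+d)$, whence $\|x-\xi_s\|\leq\delta$. Since $\langle\xi_s,\zeta_s\rangle=1$, we then have
$$\partial_s\Phi=-s+\tfrac12+\|x\|^2-2\langle x,\zeta_s\rangle\leq-\tfrac12+2\delta\|\varphi-\varphi'\|<0.$$
Thus $\Phi$ has no critical points, and neither has $\lambda^2\Phi(\cdot/\lambda)=\Phi_*+\lambda^2P(\cdot/\lambda)$. The rescaled perturbation satisfies \eqref{cond} with $k=1$, and \eqref{small} for small $\lambda>0$.}
\end{example}

\section{Preparing the proof I: coordinates around $M$}\label{sec3}

We first bring $\Phi_*$ close to the model $Q$, keeping track of the constant $\gamma$.

\begin{prop}\label{pcoord}
Let $\Phi_*$ be strongly indefinite and let $\eta>0$. There are $r>0$ and a smooth map $m\mapsto U_m$, from $M$ to the bounded operators $H\to X$, such that:
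\begin{enumerate}
\item[(i)] $\Theta(m,v):=m+U_mv$ is a $C^1$ diffeomorphism from $M\times B_r$ onto an open set whose closure lies in $\Omega$, and $D\Theta$, $(D\Theta)^{-1}$ are bounded;
\item[(ii)] $\nabla_v(\Phi_*\circ\Theta)=Jv+R(m,v)$, where $R$ is of class $C^1$, is $\eta$-Lipschitz in $v$, and satisfies $R(m,0)=0$;
\item[(iii)] $\limsup\|U_mz_j\|\leq(\gamma^{-1/2}+\eta)\limsup\|z_j\|$ whenever $m\in M$ and $z_j\rightharpoonup0$.
\end{enumerate}
\end{prop}

For the rest of the paper we fix a smooth function $\beta:\mathbb R\to[0,1]$ with
$$\beta=1\text{ on }(-\infty,1/2],\qquad\beta=0\text{ on }[9/10,+\infty),\qquad|\beta'|\leq3.$$

\begin{lemma}\label{lcut}
Let $g\in C^1(M\times B_r)$, the ball being taken in $H$ or in some $H_n$, and assume that
\begin{equation}\label{bounds}
|g|\leq r^2/20,\qquad\|\nabla_vg\|\leq r/20.
\end{equation}
Extend $\tilde g:=\beta(\|v\|/r)g$ by zero. Then $Q+g$ and $Q+\tilde g$ agree for $\|v\|\leq r/2$, and their $v$-gradients have norm at least $3r/10$ for $\|v\|\geq r/2$. In particular, they have the same critical points and critical values.
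\end{lemma}
\begin{proof}
Both $\nabla_vg$ and $\nabla_v\tilde g$ have norm at most $r/20+3r/20=r/5$, while $\|Jv\|=\|v\|$.
\end{proof}

If $g$ is defined everywhere, and $g$ and $\nabla_vg$ are bounded, then \eqref{bounds} holds for all large $r$.

\section{Preparing the proof II: fusing critical points}\label{sec4}

This section is finite-dimensional. The fusion of critical points goes back to Takens \cite{tak}. We need a version for arbitrary compact critical sets, and we begin with a device for making a function constant on a prescribed region.

\medbreak

For $\tau>0$, choose a smooth function $\omega=\omega_\tau$ with $\omega=0$ on $(-\infty,0]$, $\omega'>0$ on $(0,+\infty)$, and $\omega'(\tau+t)+\omega'(\tau-t)=1$ for all $t$. Given a continuous function $f$ on a Riemannian manifold, a level $c$, and a smooth function $\theta$ with values in $[-\tau,\tau]$, set
\begin{equation}\label{flat}
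f^\flat:=c+\omega(f-c-\theta)-\omega(c-f-\theta).
\end{equation}

\begin{lemma}\label{lflat}
One has $f^\flat=f$ where $\theta=-\tau$, and $f^\flat=c$ where $|f-c|\leq\theta$. If $f$ is smooth near a point at which $\|\nabla\theta\|<\|\nabla f\|$, then $\langle\nabla f^\flat,\nabla f\rangle\geq0$ at that point, with equality only if $|f-c|\leq\theta$.
\end{lemma}
\begin{proof}
The first two statements follow from $\omega(\tau+t)-\omega(\tau-t)=t$ and from the vanishing of $\omega$ on $(-\infty,0]$. The last one follows from
$$\nabla f^\flat=\omega'(f-c-\theta)(\nabla f-\nabla\theta)+\omega'(c-f-\theta)(\nabla f+\nabla\theta),$$
since both vectors $\nabla f\pm\nabla\theta$ have positive scalar product with $\nabla f$.
\end{proof}

\begin{lemma}[Fusion lemma]\label{lfus}
Let $f\in C^\infty(\mathbb R^N)$ have a compact critical set contained in $f^{-1}(c)$, and put $F(x,s,t):=f(x)+\frac12(s^2-t^2)$. There is a smooth function on $\mathbb R^{N+2}$ which equals $F$ outside a compact set and has at most one critical point, at level $c$.
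\end{lemma}
\begin{proof}
We may assume that $c=0$.

\medbreak

{\em First step: a disc in the critical level.} Let $D\subset\mathbb R^N$ be a closed ball containing the critical set of $f$. With $f_\pm:=\max(\pm f,0)$, define
$$\sigma(x):=\big(\sqrt{2f_-(x)},\sqrt{2f_+(x)}\big),\qquad\Gamma:=\{(x,\sigma(x)):x\in D\}.$$
Then $F=0$ on $\Gamma$, and $\Gamma$ contains all the critical points of $F$.

Every open neighborhood of $\Gamma$ contains a smoothly embedded closed $(N+2)$-ball with $\Gamma$ in its interior. Indeed, take a solid ellipsoid with $D\times\{0\}$ in its interior, so close to $D\times\{0\}$ that the homeomorphism $(x,y)\mapsto(x,y+\sigma(x))$ sends it into the given neighborhood. Then replace $\sigma$ by a uniformly close smooth map. We can therefore choose smoothly embedded closed balls $D_j$, $j\geq0$, with
$$D_{j+1}\subset{\rm int}\,D_j,\qquad\bigcap_jD_j=\Gamma,$$
where $D_0$ is a round ball centered at the origin.

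\medbreak

{\em Second step: collapsing the disc.} By the disc theorem \cite{pal}, any two smoothly embedded closed balls of full dimension in a connected manifold without boundary are related by a compactly supported diffeomorphism. We apply it successively in the interiors of the balls $2^{-j}D_0$. Starting from $h_0=\id$, this gives diffeomorphisms $h_j$ of $\mathbb R^{N+2}$ with
$$h_j(D_j)=2^{-j}D_0,\qquad h_{j+1}=h_j\text{ outside }D_j.$$
Their limit is a diffeomorphism $h:\mathbb R^{N+2}\setminus\Gamma\to\mathbb R^{N+2}\setminus\{0\}$ which is the identity outside $D_0$. The function $\widehat F:=F\circ h^{-1}$ is smooth and has no critical points on $\mathbb R^{N+2}\setminus\{0\}$. Since $\sup_{D_j}|F|\to0$, it extends continuously by $\widehat F(0):=0$.

\medbreak

{\em Third step: smoothing at the origin} (compare \cite{tak}). For $j\geq1$ let $\theta_j(z):=\tau_j\big(2\beta(j\|z\|)-1\big)$, with $\tau_j>0$ so small that $\|\nabla\theta_j\|<\|\nabla\widehat F\|$ away from the origin. Let $F_j$ be obtained from $\widehat F$ by \eqref{flat}, using $\tau_j$ and $\theta_j$. By Lemma \ref{lflat}, $F_j$ vanishes near the origin, and so it is smooth everywhere. Moreover,
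$$F_j=\widehat F\ \text{ for }\|z\|\geq1/j,\qquad\langle\nabla F_j,\nabla\widehat F\rangle\geq0\ \text{ for }z\neq0.$$
Choose positive numbers $\epsilon_j$ with sum $1$, decreasing so fast that $\sum\epsilon_j(F_j-F_1)$ converges uniformly with all its derivatives. Then $\widetilde F:=\sum\epsilon_jF_j$ is smooth, vanishes at $0$, and equals $F$ outside a compact set. At each $z\neq0$ we have $\nabla F_j=\nabla\widehat F$ for large $j$, so $\langle\nabla\widetilde F,\nabla\widehat F\rangle>0$. Only the origin can be critical for $\widetilde F$.
\end{proof}

\begin{lemma}\label{lcount}
Let $f:M\times H_n\to\mathbb R$ be quadratic at infinity. Suppose that its critical set is covered by finitely many pairwise disjoint open sets $W_i$, each diffeomorphic to a Euclidean space, and that $f$ has at most one critical value in each $W_i$. Then $f$ has at least $\scr(M)$ critical values.
\end{lemma}
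\begin{proof}
The critical set of $f$ is compact, and so is its intersection with each $W_i$. Apply Lemma \ref{lfus} in every $W_i\times\mathbb R^2$. We obtain a function on $M\times H_{n+1}$ with at most one critical point in each of these sets, no other critical points, and no new critical values. It differs from $Q$ by a bounded function with bounded gradient, so by Lemma \ref{lcut} we can make it quadratic at infinity.

Now group its finitely many critical points according to their values. The manifold $M\times H_{n+1}$ is connected and has dimension at least two, so its diffeomorphisms act transitively on tuples of distinct points of any given length. Hence the groups can be enclosed in pairwise disjoint open sets diffeomorphic to a Euclidean space. Repeating the construction, we get a function, quadratic at infinity, whose number of critical points is at most the number of critical values of $f$.
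\end{proof}

\section{From infinite to finite dimensions}\label{sec5}

The hypothesis of the next lemma is a form of the usual $(PS)^*$ condition for Galerkin schemes; see \cite{FLRW}.

\begin{lemma}\label{lred}
Let $F=Q+g\in C^1(M\times B_r)$, with $B_r\subset H$, satisfy \eqref{bounds}. Assume that every sequence $(m_j,v_j)$ with
\begin{equation}\label{ps}
v_j\in H_{n_j},\quad n_j\to\infty,\quad\|v_j\|\leq r/2,\quad\Pi_{n_j}\nabla_vF(m_j,v_j)\to0
\end{equation}
has a convergent subsequence. If $F$ has finitely many critical points, then it has at least $\scr(M)$ critical values.
\end{lemma}
\begin{proof}
Replace $g$ by the function $\tilde g$ of Lemma \ref{lcut}, so that $F$ is defined on $M\times H$. Let $F_n$ be the restriction of $F$ to $M\times H_n$. We claim that for each open set $O$ containing the critical points of $F$ there is $\kappa(O)>0$ such that
\begin{equation}\label{away}
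\|\nabla F_n\|\geq2\kappa(O)\quad\text{on }(M\times H_n)\setminus O,\text{ for all large }n.
\end{equation}
Otherwise there are $n_j\to\infty$ and points $(m_j,v_j)\notin O$ with $\nabla F_{n_j}(m_j,v_j)\to0$. By Lemma \ref{lcut} they eventually satisfy \eqref{ps}. Since $\nabla F$ is continuous and $\Pi_n\to\id$ strongly, a subsequence converges to a critical point of $F$ outside $O$, which is impossible.

\medbreak

Let $z_1,\dots,z_p$ be the critical points of $F$ (for the moment we allow $p=0$), and set $c_i:=F(z_i)$. We use the product metric on $M\times H$. Choose $\rho>0$ so that the open balls $B(z_i,3\rho)$ are disjoint and $3\rho$ is less than the injectivity radius of $M$. Define, in this order,
$$O_1:=\bigcup_iB(z_i,\rho),\qquad\tau:=\frac{\rho\,\kappa(O_1)}4,\qquad O_2:=\bigcup_i\Big\{z\in B(z_i,\rho):|F(z)-c_i|<\frac\tau2\Big\}.$$
Fix $n$ so large that \eqref{away} holds for $O_1$ and $O_2$, and that the sets $W_i:=B(z_i,3\rho)\cap(M\times H_n)$ are nonempty. Each $W_i$ is a geodesic ball of $M\times H_n$ of radius at most $3\rho$, so it is diffeomorphic to a Euclidean space.

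Since $F_n-Q$ has compact support, there is a smooth function $f$, quadratic at infinity, with
$$|f-F_n|<\tau/2,\qquad\|\nabla f-\nabla F_n\|<\min\{\kappa(O_1),\kappa(O_2)\}.$$
Then $\|\nabla f\|\geq\kappa(O_1)$ outside $O_1$. Also, every critical point of $f$ lies in some $B(z_i,\rho)$ and satisfies $|f-c_i|<\tau$.

\medbreak

In each $W_i$ we replace $f$ by the function $f^\flat$ of \eqref{flat}, with $c=c_i$ and
$$\theta(z):=\tau\Big[2\beta\Big(\frac{\dist(z,z_i)}{2\rho}\Big)-1\Big].$$
Nothing changes outside the balls $B(z_i,2\rho)$, so the new function is smooth and quadratic at infinity, and its critical points lie in the sets $W_i$.

Let $z\in W_i$ be one of them. If $\nabla f(z)=0$, then $|f(z)-c_i|<\tau=\theta(z)$. If $\nabla f(z)\neq0$, then $\|\nabla\theta(z)\|<\|\nabla f(z)\|$, because $\nabla\theta$ vanishes on $B(z_i,\rho)$ and has norm at most $3\tau/\rho<\kappa(O_1)$ elsewhere. Lemma \ref{lflat} then gives $|f(z)-c_i|\leq\theta(z)$. In both cases $f^\flat(z)=c_i$. By Lemma \ref{lcount}, at least $\scr(M)$ of the numbers $c_i$ are distinct.
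\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Shrink $\Omega$ to a bounded neighborhood of $M$ whose closure lies in the original set. Then \eqref{cond} holds for all $S\subset\Omega$. Next replace $\Phi_*$ by $\Phi_*(x)+(k+1)Q(v)$ on $\Omega\times H$, and regard $P$ as independent of $v$. This preserves the critical points, the critical values and all the hypotheses, including $k<\gamma$. So we may assume that $\Phi_*$ is strongly indefinite.

Choose $0<\eta\leq1/40$ such that $b:=\gamma^{-1/2}+\eta$ satisfies
\begin{equation}\label{choice}
\eta+kb^2<1,
\end{equation}
and apply Proposition \ref{pcoord}. Subtracting a constant, assume that $\Phi$ vanishes at some point of $M$, and write $F:=\Phi\circ\Theta=Q+g$. Then
\begin{equation}\label{grad}
\nabla_vF(m,v)=Jv+R(m,v)+U_m^*\nabla P(\Theta(m,v)).
\end{equation}
Since $\Phi_*$ is constant on $M$, condition \eqref{small} gives $\|\nabla_vg\|\leq\eta r+C\epsilon$ and $|g|\leq\eta r^2+C\epsilon$, with $C$ independent of $P$. We fix $\epsilon$ so small that \eqref{bounds} follows.

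\medbreak

It remains to check the compactness hypothesis of Lemma \ref{lred}. Let $(m_j,v_j)$ satisfy \eqref{ps}. Along a subsequence, $m_j\to m$, $v_j\rightharpoonup v$ and $\|v_j-v\|\to d$ for some $d\geq0$. The vectors $z_j:=J(v_j-\Pi_{n_j}v)$ belong to $H_{n_j}$ and satisfy $z_j\rightharpoonup0$, $\|z_j\|\to d$. Hence
$$\langle\nabla_vF(m_j,v_j),z_j\rangle\to0,\qquad\langle Jv_j,z_j\rangle\to d^2.$$
Since $R(m_j,v)\to R(m,v)$ and $R$ is $\eta$-Lipschitz in $v$,
$$\limsup|\langle R(m_j,v_j),z_j\rangle|\leq\eta d^2.$$
Put $x_j:=\Theta(m_j,v_j)$. By Proposition \ref{pcoord}{\em (iii)}, $\limsup\|x_j-\Theta(m,v)\|\leq bd$. Thus $\chi(\{x_j\})\leq bd$ and $\chi(\{\nabla P(x_j)\})\leq kbd$. On the other hand, $U_{m_j}z_j\rightharpoonup0$ and $\limsup\|U_{m_j}z_j\|\leq bd$. Covering $\{\nabla P(x_j)\}$ by finitely many balls of radius slightly larger than $kbd$, we get
$$\limsup|\langle\nabla P(x_j),U_{m_j}z_j\rangle|\leq kb^2d^2.$$
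Now \eqref{grad} yields $d^2\leq(\eta+kb^2)d^2$, and $d=0$ by \eqref{choice}. Lemma \ref{lred} completes the proof.
\end{proof}

\section{The bound is attained}\label{sec6}

We perturb $\Phi_*$ in finitely many variables only. The remaining ones can then be eliminated by the Lyapunov-Schmidt method.

\begin{proof}[Proof of Theorem \ref{th2}]
Let $f=Q+g_0$ on $M\times H_n$ be quadratic at infinity, with exactly $\scr(M)$ critical points. After a rescaling, $g_0(m,u)=0$ for $\|u\|\geq1/4$. Assume that $\Phi_*=0$ on $M$, apply Proposition \ref{pcoord} with $\eta=1/10$, and let $F_*:=\Phi_*\circ\Theta$. Write $v=u+w$ with $u\in H_n$, $w\in H_n^\bot$, and set
$$\Omega_0:=\{\Theta(m,u+w):m\in M,\ \|u\|<r/2,\ \|w\|<r/2\}.$$

The equation $\nabla_wF_*=0$ reads $w=-J(\id-\Pi_n)R(m,u+w)$. By the contraction principle it has a unique solution $w(m,u)$ in the ball $\|w\|\leq r/2$. This solution is of class $C^1$, and $\|w(m,u)\|\leq\|u\|$. The reduced function
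$$F_*(m,u+w(m,u))=:Q(u)+g_*(m,u)$$
is of class $C^1$, with $g_*(m,0)=0$ and $\nabla_ug_*=\Pi_nR(m,u+w(m,u))$. Therefore
\begin{equation}\label{gstar}
\|\nabla_ug_*\|\leq\|u\|/5,\qquad|g_*|\leq\|u\|^2/10,
\end{equation}
and the full gradient of $g_*$ tends to zero as $u\to0$, uniformly in $m$.

For $0<\lambda<r/2$ define $P(\Theta(m,u+w)):=p(m,u)$, where
$$p(m,u):=-\beta(\|u\|/\lambda)\,g_*(m,u)+\lambda^2g_0(m,u/\lambda).$$
By the above, $\sup\|\nabla P\|\to0$ as $\lambda\to0$. Since $p$ does not depend on $w$, the critical points of $\Phi_*+P$ in $\Omega_0$ correspond bijectively to those of $Q+g_*+p$. For $\|u\|\leq\lambda/2$ this function equals $\lambda^2f(m,u/\lambda)$. For $\|u\|\geq\lambda/2$ its $u$-gradient differs from $Ju$ by at most $\|u\|/5+3\|u\|/10<\|u\|$, by \eqref{gstar}. So there are exactly $\scr(M)$ critical points.

Finally, $\nabla P(\Theta(m,v))$ is orthogonal to $U_m(H_n^\bot)$. The isomorphisms $D\Theta(m,0)^*$ therefore carry these gradients into a bounded subset of the finite-dimensional bundle $TM\times H_n$. Their inverses depend continuously on $m$, and so $\nabla P(\Omega_0)$ is relatively compact.
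\end{proof}

\section{A saddle without Palais-Smale sequences}\label{sec7}

The saddle point theorem provides Palais-Smale sequences for any bounded $C^1$ perturbation of a nondegenerate quadratic form of finite index or coindex. Its strongly indefinite versions, starting with that of Benci and Rabinowitz \cite{BR}, require compactness or weak continuity of the perturbation. Lemma \ref{lnops} below shows that some requirement of this kind is unavoidable. Our starting point is a smooth version of a theorem of Lin and Sternfeld \cite{LS}.

\begin{prop}\label{pT}
There are $0<c_0\leq1$ and a smooth Lipschitz map $T:\ell^2\to\ell^2$, vanishing for $\|x\|\geq4$, such that
$$\|T(x)\|_{\ell^1}\leq1,\qquad\|x-T(x)\|\geq c_0\qquad\text{for all }x\in\ell^2.$$
\end{prop}

The field $V(x):=x-T(x)$ is not a gradient, and we shall use it twice in order to produce one. First we build a bounded function which increases with a parameter $t$ wherever it is almost critical in the other variables. Then we use many copies of this function to imitate $V$. The idea is borrowed from the positive loops \cite{EP} and the Legendrian zigzags of contact topology.

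\begin{lemma}\label{lloop}
For every $\eta>0$ there are $C>0$ and a smooth function $G=G(a,t,w)$ on $\mathbb R\times\mathbb R\times H$, bounded together with its first derivatives, such that $G=0$ for $a\leq0$ and
\begin{equation}\label{loop}
\partial_tG+C\|Jw+\nabla_wG\|\geq\begin{cases}-\eta&\text{for all }a,\\1&\text{for }a\geq1.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Write $w=(y,z)$, so that $Q(w)=\frac12(\|z\|^2-\|y\|^2)$.

\medbreak

{\em First step: separating the negative and positive subspaces.} The vector fields
$$\beta(\|w\|/12)\,(0,T(y)),\qquad\beta(\|w\|/12)\,(-z,0)$$
are smooth, bounded and Lipschitz. For $0\leq b\leq1$, let $\psi_b=(y_b,z_b)$ be the time-$b$ map of the first one followed by the time-$b$ map of the second. Then $\psi_b(w)=w$ for $\|w\|\geq12$, and $\psi_b-\id$, $\partial_b\psi_b$, $D\psi_b$, $(D\psi_b)^{-1}$ are bounded. Moreover,
$$\psi_1(y,0)=(V(y),T(y)).$$
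Indeed, for $\|y\|\leq4$ the trajectories stay in the ball $\|w\|\leq6$, where the cutoff equals $1$, and for $\|y\|\geq4$ they are constant. As $\psi_1$ is Lipschitz and $\|V\|\geq c_0$, there is $\sigma>0$ with $\|y_1(w)\|^2+\|z\|^2\geq12\sigma$ for all $w$.

For $0<\mu\leq1/4$ put
$$Q^-:=\tfrac12(\mu\|z\|^2-\|y\|^2),\qquad Q^+:=\tfrac12(\|z\|^2-\mu\|y\|^2),\qquad\Delta_b:=Q^+-Q^-\circ\psi_b.$$
If $C_0$ bounds $\|\psi_b(w)-w\|$, then $\|y\|^2+\|z_b\|^2\leq2(\|y_b\|^2+\|z\|^2)+2C_0^2$. It follows that
$$\Delta_b=\frac12\big(\|y_b\|^2+\|z\|^2\big)-\frac\mu2\big(\|y\|^2+\|z_b\|^2\big)\geq\frac14\big(\|y_b\|^2+\|z\|^2\big)-\mu C_0^2.$$
Fixing $\mu$ small enough, we have
$$\Delta_0\geq0,\qquad\Delta_b\geq-\eta\sigma\ \text{ for all }b,\qquad\Delta_1\geq2\sigma.$$
Choose smooth functions $b=b(a)\in[0,1]$ and $c=c(a)$, with $(b,c)=(0,0)$ for $a\leq0$ and $(b,c)=(1,2\sigma)$ for $a\geq1$, such that
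\begin{equation}\label{bc}
-\eta\sigma\leq c(a)\leq\inf_H\Delta_{b(a)}.
\end{equation}
To do so, first lower $c$ to $-\eta\sigma$, then raise $b$ to $1$, and then raise $c$ to $2\sigma$.

\medbreak

{\em Second step: a path from $Q^-$ to $Q^+$.} Let $\lambda:\mathbb R\to[0,1]$ be smooth and nondecreasing, equal to $0$ for $t\leq1/3$ and to $1$ for $t\geq2/3$. For $0\leq t\leq2$ write $\lambda_1:=\lambda(t)$, $\lambda_2:=\lambda(t-1)$, and
$$h(a,t,w):=\frac{ct}2+(1-\lambda_2)\,Q^-\big(\psi_{\lambda_1b}(w)\big)+\lambda_2\big(Q^+(w)-c\big).$$
For $t\leq1$ we have $\lambda_2=0$, and the bounds on $\partial_b\psi_b$ and $(D\psi_b)^{-1}$ give $|\partial_th-c/2|\leq C_1\|\nabla_wh\|$. For $t\geq1$ we have $\lambda_1=1$, and $\partial_th=c/2+\lambda_2'(\Delta_b-c)\geq c/2$ by \eqref{bc}. In both cases,
\begin{equation}\label{hineq}
\partial_th+C_1\|\nabla_wh\|\geq c/2.
\end{equation}

\medbreak

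{\em Third step: closing the path.} Let $S_t$ be the linear map which multiplies $y$ and $z$ by the factors in $[1,\mu^{-1/2}]$ for which $\big[(1-\lambda_2)Q^-+\lambda_2Q^+\big]\circ S_t=Q$. Define
$$G_0(a,t,w):=h(a,t,S_tw)-Q(w).$$
This function equals $ct/2$ near $t=0$ and $c(t-2)/2$ near $t=2$, so it extends smoothly with period $2$ in $t$. It vanishes for $a\leq0$, and it equals $c(t/2-\lambda_2)$ for $\|w\|\geq12$ and $0\leq t\leq2$. Hence $G_0$ and its first derivatives are bounded. We claim that, for some $C_2$,
$$\partial_tG_0+C_2\|Jw+\nabla_wG_0\|\geq c/2.$$
For $\|w\|\leq12$ this follows from \eqref{hineq}, since $Jw+\nabla_wG_0=S_t\nabla_wh$ and $\partial_tG_0=\partial_th+\langle\nabla_wh,\dot S_tw\rangle$. For $\|w\|\geq12$ it holds because $\partial_tG_0$ is bounded and $\|Jw+\nabla_wG_0\|\geq12$. The function $G(a,t,w):=G_0(a,t/\sigma,w)$ satisfies \eqref{loop}.
\end{proof}

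\begin{lemma}\label{lnops}
There are $c>0$ and $g\in C^\infty(H)$, with bounded support and bounded gradient, such that
\begin{equation}\label{nops}
\|Jv+\nabla g(v)\|\geq c\,(1+\|v\|)\qquad\text{for all }v\in H.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to find a bounded smooth $g$, with bounded gradient, such that $\inf\|\nabla(Q+g)\|>0$. Indeed, Lemma \ref{lcut} then makes the support bounded, and \eqref{nops} follows.

Let $I:=\{\pm e_1,\pm e_2,\dots\}$, where $(e_j)$ is the standard basis of $\ell^2$. We identify $H$ isometrically with the space of pairs $(x,w)\in\ell^2\times\ell^2(I;H)$, in such a way that $Q$ becomes $\frac12\|x\|^2+\sum_{e\in I}Q(w_e)$. Put $\delta:=c_0^2/4$ and
$$a_e(x):=\delta^{-1}\beta(\|x\|/8)\,\langle V(x),e\rangle-1,\qquad e\in I.$$
These functions have a common Lipschitz constant. Since $\|V(x)\|\leq8$ for $\|x\|\leq8$, at most $N:=256/\delta^2$ of them exceed $-1/2$ at any given point.

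We claim that
\begin{equation}\label{Sx}
\langle x,V(x)\rangle+\frac1\delta\sum_{a_e(x)\geq1}\langle V(x),e\rangle\geq2\delta\qquad\text{for all }x.
\end{equation}
Each term of the sum is at least $2\delta$. If $\|x\|\geq4$, then $\langle x,V\rangle\geq16$. If $\|x\|\leq4$ and the sum is empty, then all coordinates of $V(x)$ have modulus at most $2\delta$, and the $\ell^1$ bound on $T$ gives
$$\langle x,V\rangle=\|V\|^2+\langle T,V\rangle\geq4\delta-2\delta.$$
If the sum is not empty, the left side of \eqref{Sx} is at least $\|V\|^2-\|V\|+2\geq7/4$. This proves the claim.

\medbreak

Take $G$ from Lemma \ref{lloop} with $\eta:=\delta^2/(16N)$. For $0<\nu<1$ define
$$g(x,w):=\nu^2\sum_{e\in I}G\Big(a_e(x),\frac{\langle x,e\rangle}{\delta\nu^2},\frac{w_e}\nu\Big),\qquad F:=Q+g.$$
Near each point at most $N$ terms are nonzero. So $g$ is smooth and bounded, and has bounded gradient. For $\|x\|\geq8$ we have $\nabla_xF=x$.

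Let now $\|x\|\leq8$. Only the indices with $a_e(x)>0$ contribute to $\nabla g$, and they satisfy $0<\langle V(x),e\rangle\leq8$. With the derivatives of $G$ evaluated at the arguments above,
\begin{align*}
\nabla_{w_e}F&=\nu\big(J(w_e/\nu)+\nabla_wG\big),\\
\langle\nabla_xF,V\rangle&=\langle x,V\rangle+\sum_{a_e>0}\Big[\frac1\delta\,\partial_tG\,\langle V,e\rangle+\nu^2\,\partial_aG\,\langle\nabla a_e,V\rangle\Big].
\end{align*}
Combining \eqref{loop} and \eqref{Sx}, we obtain
$$\langle\nabla_xF,V\rangle\geq2\delta-\frac{8N\eta}\delta-C'\nu^2-\frac{C'}\nu\|\nabla_wF\|,$$
with $C'$ independent of $\nu$. Here $8N\eta/\delta=\delta/2$. If we fix $\nu$ so that $C'\nu^2\leq\delta/2$, then $8\|\nabla_xF\|+C'\nu^{-1}\|\nabla_wF\|\geq\delta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take $g$ and $c$ from Lemma \ref{lnops}, and apply Proposition \ref{pcoord} with $\eta=c$. On $\Omega_0:=\Theta(M\times B_r)$ define $P(\Theta(m,v)):=\lambda^2g(v/\lambda)$. As $\lambda\searrow0$, the support of $P$ shrinks to $M$ and its $C^1$ norm tends to zero. By \eqref{nops},
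$$\big\|\nabla_v\big[(\Phi_*+P)\circ\Theta\big]\big\|\geq\|Jv+\lambda\nabla g(v/\lambda)\|-\|R(m,v)\|\geq c(\lambda+\|v\|)-c\|v\|=c\lambda.$$
Since $D\Theta$ is bounded, $\|\nabla(\Phi_*+P)\|$ is bounded away from zero on $\Omega_0$.
\end{proof}

\section{Appendix}\label{App}

\begin{proof}[Proof of Proposition \ref{pcup}]
Suppose that $f:M\times H_n\to\mathbb R$ is quadratic at infinity and has at most $\ell$ critical points. For large $a$, the sublevel sets $f^{\pm a}:=\{f\leq\pm a\}$ coincide with those of $Q$. Hence the pair $(f^a,f^{-a})$ is homotopy equivalent to $M\times(D^n,\mathbb S^{n-1})$, compatibly with the projections onto $M$.

By the Lusternik-Schnirelmann theorem for the relative category (see \cite{szu,CLOT}), $f^a$ has an open cover $O_0,\dots,O_\ell$ of the following kind: $O_0$ contains $f^{-a}$ and can be deformed into it within the pair $(f^a,f^{-a})$, and the other sets are empty or contractible in $f^a$. The class $u\in H^n(f^a,f^{-a};\mathbb Z)$ induced by a generator of $H^n(D^n,\mathbb S^{n-1};\mathbb Z)$ therefore lifts to $(f^a,O_0)$. Likewise, if $\alpha_1,\dots,\alpha_\ell$ are classes of positive degree on $M$, the pullback of $\alpha_i$ lifts to $(f^a,O_i)$. Thus $u\cup\alpha_1\cup\dots\cup\alpha_\ell=0$. Multiplication by $u$ is the suspension isomorphism, for any local coefficients. So $\alpha_1\cup\dots\cup\alpha_\ell=0$, contrary to the hypothesis.
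\end{proof}

\begin{proof}[Proof of Proposition \ref{pcoord}]
Let $\widehat A_m$ be the sum of $A_m$ and the orthogonal projection onto $T_mM$. By {\bf [ND]} this selfadjoint operator is invertible, and it depends continuously on $m$. By the continuous functional calculus, so do $|\widehat A_m|^{-1/2}$ and the orthogonal projections onto the positive and negative spectral subspaces $X_m^\pm$ of $A_m$.

The spaces $X_m^\pm$ thus form two Hilbert bundles of infinite rank over $M$. They are trivial, because the orthogonal group of $\ell^2$ is contractible in the norm topology (Kuiper \cite{kui}). Hence there is a norm-continuous family of surjective isometries $O_m:H\to(T_mM)^\bot$ carrying the two factors of $H$ onto $X_m^-$ and $X_m^+$. The operators $U_m^0:=|\widehat A_m|^{-1/2}O_m$ are isomorphisms onto $(T_mM)^\bot$, and
$$(U_m^0)^*A_mU_m^0=J.$$
The essential spectrum of $|\widehat A_m|^{-1/2}$ lies in $[0,\gamma^{-1/2}]$, so $U^0$ satisfies {\em (iii)} with the constant $\gamma^{-1/2}$.

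With a partition of unity, approximate $U^0$ uniformly by a smooth family $U$. If the approximation is close enough, then {\em (iii)} holds, $\|U_m^*A_mU_m-J\|\leq\eta/2$, and the maps
$$D\Theta(m,0):(\dot m,\dot v)\mapsto\dot m+U_m\dot v$$
have uniformly bounded inverses. Also, $\|D\Theta(m,v)-D\Theta(m,0)\|\leq C\|v\|$, and $\Theta$ is injective on the compact set $M\times\{0\}$. The inverse function theorem now gives {\em (i)} for small $r$.

Finally, $R(m,v)=U_m^*\nabla\Phi_*(\Theta(m,v))-Jv$ is of class $C^1$ and vanishes for $v=0$. Its $v$-derivative is $U_m^*\hess\Phi_*(\Theta(m,v))U_m-J$. By continuity and the compactness of $M$, this has norm at most $\eta$ when $r$ is small, which proves {\em (ii)}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pT}]
The theorem of Lin and Sternfeld \cite{LS} states that a convex subset of a normed space which is not totally bounded admits a Lipschitz self-map $T_0$ with $d:=\inf\|x-T_0(x)\|>0$. We apply it to the closed convex set
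$$K:=\{x\in\ell^2:\|x\|_{\ell^1}\leq1\},$$
with the $\ell^2$ norm. Composing with the nearest point projection, we regard $T_0$ as a map $\ell^2\to K$, with Lipschitz constant $L$.

For $\delta>0$, let $\vartheta(s):=\sign(s)\max(|s|-2\delta,0)$ act on sequences coordinatewise. Let $\xi=(\xi_j)$ be independent random variables with a common smooth density supported in $[-\delta,\delta]$, and define
$$T_1(x):=\mathbb E\big[T_0(\vartheta(x+\xi))\big]\in K.$$
Note that $\vartheta(x_j+\xi_j)=0$ whenever $|x_j|\leq\delta$. Near any point of $\ell^2$, therefore, $T_1$ is a convolution in finitely many variables with a smooth kernel. So $T_1$ is smooth, and it is $L$-Lipschitz.

Since $|\vartheta(x_j+\xi_j)-x_j|\leq\min(3\delta,|x_j|)$, we have $\|\vartheta(x+\xi)-x\|^2\leq3\delta$ for $x\in K$. Choose $\delta$ with $L\sqrt{3\delta}\leq d/2$. Then $\|x-T_1(x)\|\geq d/2$ on $K$, and for every $x\in\ell^2$,
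$$d/2\leq\|T_1(x)-T_1(T_1(x))\|\leq L\|x-T_1(x)\|.$$
Set $T(x):=\beta(\|x\|/4)\,T_1(x)$. This map takes values in $K$ and equals $T_1$ for $\|x\|\leq2$, while $\|x-T(x)\|\geq1$ for $\|x\|\geq2$. It has all the required properties, with $c_0:=\min\{1,d/(2L)\}$.
\end{proof}

\end{document}
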